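\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Additive Tropical Varieties and Simple Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tropical polynomial is simple if none of its monomials involves more
than one variable. Systems of such polynomials define subsets of $\R^n$
closed under the coordinate-wise maximum. Izhakian and Shustin
conjectured that every tropical variety closed under this operation is
defined by a finite system of simple polynomials. We prove the conjecture
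in every dimension and codimension, and show that the system can be
chosen to define also the closure of the variety in tropical affine
space. If the coordinate projections of the variety have degrees at most
$D$, then $O_n(D)$ polynomials of degree at most $2D$ suffice. Both the
bound $2D$ and the linear growth of the number of polynomials are best
possible.
\end{abstract}

\maketitle

\section{Introduction}

The addition $a\oplus b=\max\{a,b\}$ of the tropical semifield
$\T=\R\cup\{-\infty\}$, applied in each coordinate, makes $\R^n$ an
idempotent semigroup. Its subsemigroups are called \emph{additive} sets.
A source of additive sets is given by the \emph{simple} tropical
polynomials, those in which every monomial is constant or depends on a
single variable. An intersection of finitely many corner loci of such
polynomials is called a \emph{simple} set, and it is always additive
\cite[Corollary 4.2]{IS}.

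Izhakian and Shustin, who introduced these notions, observed that an
additive polyhedral set need not be simple. They conjectured that the
balancing condition removes the difference: \emph{every additive tropical
set-variety is simple} \cite[Conjecture 4.3]{IS}. Here a tropical
set-variety is the support of a pure-dimensional rational polyhedral
complex that is balanced with positive weights. They proved this for
hypersurfaces, for affine subspaces, and for curves in $\R^2$ and $\R^3$
\cite[Theorems 5.1, 5.2 and 6.4]{IS}. Later, Hampe \cite[Theorem 1.1]{H}
showed that a tropically convex tropical variety is supported on a
tropical linear space, which settles the case of varieties invariant
under translation along $(1,\dots,1)$. We are not aware of other cases in
the literature. General additive sets have been described by systems of
inequalities, by Jeavons and Cooper \cite{JC} over finite domains and by
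Bodirsky and Mamino \cite{BM} in the semilinear setting.

In this paper we prove the conjecture in full. More precisely, for any
additive tropical set-variety $P\subset\R^n$, connected or not, we
construct finitely many simple polynomials whose common zero set in
$\T^n$ is the closure of $P$ (Theorem \ref{thm:main}). We then determine
how large such a system has to be. Let $d=\dim P$, and let $D$ be the
largest degree of a projection of $P$ to a $d$-dimensional coordinate
subspace. We show that at most $\binom nd(n-d+2)2^{n-d-1}D$ simple
polynomials of degree at most $2D$ suffice (Theorem \ref{thm:bounds}).
For all $1\le d\le n-2$ and $D\ge23$ there are varieties that require
degree $2D$ (Theorem \ref{thm:sharpdeg}), and already for curves in
$\R^4$ the number of polynomials may have to grow linearly with $D$
(Theorem \ref{thm:sharpnum}).

Like the treatment of curves in \cite{IS}, our proof starts with the
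cylinders over the coordinate projections of $P$ (see \cite{HT} for the
use of more general projections). Their intersection may be larger than
$P$. We cover the excess by finitely many boxes and facets of boxes, and
remove each of these by one further polynomial. The balancing condition
enters through a lifting property: an open and closed part of $P$ lying
over a box projects onto the whole box.

\section{Background on tropical varieties}

Put $[n]=\{1,\dots,n\}$. For $S\subset[n]$, we write $\pi_S(x)=x_S$ for
the projection to $\R^S$. The unit vectors are $\be_1,\dots,\be_n$.
Inequalities between vectors, strict or not, are meant in every
coordinate. A point is \emph{generic} if it avoids a suitable finite
union of proper affine subspaces. A \emph{box} is a set
$\{x:x_l<z_l\text{ for all }l\}$ with $z_l\in\R\cup\{+\infty\}$. Boxes
are open, convex and additive.

\subsection{Tropical polynomials}
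We use ordinary arithmetic notation. Thus a simple polynomial is a
maximum of finitely many monomials $a+mx_l$, where $a\in\R$ and the
\emph{exponent} $m$ is a nonnegative integer. Its \emph{degree} is the
largest exponent. For a tropical polynomial $f$, the closed set
$Z_\T(f)\subset\T^n$ consists of the points where $f=-\infty$ or where at
least two monomials attain the maximum. The set $Z(f)=Z_\T(f)\cap\R^n$ is
the locus where the convex function $f$ has a \emph{corner}, that is, is
not differentiable. We say that $f$ \emph{vanishes} on $X$ if
$X\subset Z(f)$.

If $\varphi\le f$ are convex near $x$ and $\varphi(x)=f(x)$, then every
subgradient of $\varphi$ at $x$ is a subgradient of $f$. So if $\varphi$
has a corner at $x$, then $f$ has one too. In particular, a maximum of
polynomials vanishing on $X$ vanishes on $X$. We shall recognize simple
polynomials as follows.

\begin{lemma}\label{lem:glue}
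Let $X\subset\R^n$. Let $f:\R^n\to\R$ be continuous and piecewise affine
with finitely many pieces, each of the form $a+mx_l$ with
$m\in\Z_{\ge0}$. Suppose that near every $x\in\R^n$ there is a convex
function $\varphi\le f$ with $\varphi(x)=f(x)$, which has a corner at $x$
if $x\in X$. Then $f$ is a simple polynomial vanishing on $X$.
\end{lemma}

\begin{proof}
On any line, the left slope of $f$ at each point is at most the right
slope. Hence $f$ is convex, and so it is the maximum of its affine
pieces. It vanishes on $X$ by the preceding observation.
\end{proof}

\subsection{Push-forwards and hypersurfaces}
A $d$-dimensional \emph{tropical variety} in $\R^n$, $0\le d<n$, is a
nonempty finite polyhedral complex of pure dimension $d$ with rational
slopes, whose $d$-cells $\sigma$ carry positive integer weights
$\omega(\sigma)$ satisfying the balancing condition. Cells are closed,
and $\Z\sigma$ is the lattice of integer vectors parallel to $\sigma$. We
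use the same letter $P$ for a variety and for its support.

We need three standard facts. Let $\pi:\R^n\to\R^m$ be an integer linear
map, $\Omega\subset\R^m$ an open convex set, and $Q$ an open and closed
subset of $P\cap\pi^{-1}(\Omega)$. Note that $Q$ is a union of sets of
the form $\sigma\cap\pi^{-1}(\Omega)$.

\begin{itemize}
\item[(T1)] For each $d$-cell $\sigma$ on which $\pi$ is injective, give
$\pi(\sigma\cap Q)$ the weight
$\omega(\sigma)[\Z\pi(\sigma):\pi(\Z\sigma)]$, and add the weights on
overlaps. After subdivision, this gives a possibly empty complex $\pi_*Q$
that is balanced in $\Omega$.

\item[(T2)] If $m=d$, the number of points of $Q$ over a generic point of
$\Omega$, counted with the above weights, is constant. If it is positive,
then $\pi(Q)=\Omega$.

\item[(T3)] A finite, positively weighted, balanced rational complex of
codimension one in $\Omega$ is the corner locus of a convex piecewise
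affine function on $\Omega$ with integer slopes, whose gradient jumps
across each top-dimensional cell by the weight times the primitive
normal. This function is unique up to an affine summand.
\end{itemize}

For (T1) and (T2) see \cite[Section 2]{GKM} and \cite{AR}; for (T3) see
\cite[Proposition 2.4]{M}. These sources treat $\Omega=\R^m$, and the
proofs apply unchanged. Indeed, the balancing relation at a cell of
$\pi_*Q$ is a combination of the relations at the $(d-1)$-cells of $Q$
over it. In (T3), balancing says that the prescribed jumps have no
monodromy around cells of codimension two, and $\Omega$ is simply
connected. Points in fibers will always be counted with the weights of
(T2).

A set $B\subset[n]$ with $|B|=d$ is a \emph{basis} of $P$ if $\pi_B$ is
injective on some $d$-cell. Let $D_B$ be the number of points of $P$ over
a generic point of $\R^B$, and put
\[
D=D(P)=\max_B D_B .
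\]
For $d=0$ the only basis is empty, and $D$ is the total weight.

\section{Geometry of additive tropical varieties}\label{sec:geom}

In Sections \ref{sec:geom}--\ref{sec:bounds}, $P\subset\R^n$ is an
additive tropical variety of dimension $d$, unless stated otherwise. A
nonempty closed additive set that is bounded above has a greatest point:
maximize the sum of the coordinates. Also, connected components of an
additive set are additive \cite[Lemma 2.1]{IS}.

\subsection{Sheets}

\begin{lemma}\label{lem:top}
Let $x\in P$ and $S\subset[n]$. Suppose that, in some neighborhood of
$x$, the only $x'\in P$ with $x'\ge x$ and $x'_S=x_S$ is $x$ itself. Then
$x$ lies in a $d$-cell on which $\pi_S$ is injective.
\end{lemma}

\begin{proof}
The star $F=\{v:x+\eps v\in P\text{ for all small }\eps>0\}$ is an
additive balanced fan of dimension $d$. Suppose that $r=\dim\pi_S(F)<d$,
and take a $d$-cone $\sigma$ with $\dim\pi_S(\sigma)=r$. Choose an
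integer linear map $\Lambda:\R^S\to\R^r$ that is injective on the linear
span of the projection of each cone. Complete $\Lambda\circ\pi_S$ by
$d-r$ coordinate functions to a map $\R^n\to\R^d$ injective on $\sigma$.
By (T2), this map takes $F$ onto $\R^d$. Hence some $v\in F$ has a
positive coordinate and satisfies $\Lambda(v_S)=0$, that is, $v_S=0$.
Then $v\oplus0\in F$ is nonzero, nonnegative, and zero on $S$, contrary
to the hypothesis.
\end{proof}

Let $B$ be a basis and $\Omega\subset\R^B$ a box. A \emph{sheet} over
$\Omega$ is a nonempty open and closed subset of
$P\cap\pi_B^{-1}(\Omega)$.

\begin{lemma}\label{lem:lift}
Let $Q$ be a sheet over $\Omega\subset\R^B$, and let $S\supset B$. Then
the support of $(\pi_S)_*Q$ is all of $\pi_S(Q)$. In particular,
$\pi_B(Q)=\Omega$.
\end{lemma}

\begin{proof}
The fibers of $\pi_B|_P$ are bounded above. Indeed, suppose that a
coordinate is unbounded above on the fiber over $u$. Since
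$\pi_B(P)=\R^B$ and $P$ is additive, it is unbounded above on the fiber
over every $u'\ge u$. But generic fibers are finite.

Now let $p\in Q$. The connected component through $p$ of the fiber of
$\pi_S|_P$ is closed, additive, bounded above, and contained in $Q$. Its
greatest point satisfies the hypothesis of Lemma \ref{lem:top}, so $p_S$
lies in the support of $(\pi_S)_*Q$. The last assertion follows from (T2)
with $S=B$.
\end{proof}

\subsection{Equations of sheets}\label{sec:eq}
The next lemma includes a short proof of the hypersurface case
\cite[Theorem 5.1]{IS}.

\begin{lemma}\label{lem:eq}
Let $Q$ be an additive sheet over $\Omega\subset\R^B$, let $j\notin B$,
and put $S=B\cup\{j\}$. There is a simple polynomial
\[
\tilde h(x_S)=\max\{\tilde g(x_j),\tilde k(x_B)\},
\]
where $\tilde g,\tilde k\ne-\infty$ and all exponents of $\tilde g$ are
positive, with the following properties.
\begin{itemize}
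\item[(a)] $Z(\tilde h)\cap(\Omega\times\R)=\pi_S(Q)$.
\item[(b)] Let $l\in S$. Along a generic line $x_{S\setminus\{l\}}=u$, and
within $\Omega\times\R$, the right slope of $\tilde h$ at $x_l=t$ is the
number of points of $Q$ over $u$ with $x_l\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (T3) to $(\pi_S)_*Q$, and let $\tilde h$ be the maximum of the
affine pieces of the resulting function. Subtract a linear function so
that the least exponent of each variable is zero. This determines
$\tilde h$ up to a constant, and (a) holds by Lemma \ref{lem:lift}.

Suppose that a monomial involves two variables $x_l$ and $x_{l'}$. It is
the only maximal monomial at some $y\in\Omega\times\R$. If we decrease
$y_l$, we stay in $\Omega\times\R$, and this monomial is eventually
overtaken by one free of $x_l$. Hence $y-t\be_l\in\pi_S(Q)$ for some
$t>0$, and likewise $y-t'\be_{l'}\in\pi_S(Q)$ for some $t'>0$. By
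additivity $y\in\pi_S(Q)$, a contradiction. So $\tilde h$ is simple. The
variable $x_j$ occurs in it because $\pi_B(Q)=\Omega$.

In (b), the slope is zero for $x_l\ll0$. At a cell of weight $\omega$
with primitive normal $\nu$ it jumps by $\omega|\nu_l|$. Since $|\nu_l|$
is the lattice index of the projection of that cell along $\be_l$, this
jump is the weight prescribed by (T2).
\end{proof}

We call $\tilde h$ the \emph{equation of $Q$ for the index $j$}, and
regard it also as a function on $\R^n$. For $Q=P$ and $\Omega=\R^B$ we
denote it by
\[
h_{B,j}=\max\{g_{B,j}(x_j),\,k_{B,j}(x_B)\},
\]
omitting $B$ when it is fixed. The function $g_j$ is a convex increasing
bijection of $\R$. Let $V_j=V_{B,j}$ be the finite set of values that
$g_j$ takes at its corners. We record some properties of these
polynomials.

\medskip
\textbf{(i)} If $x_b$, $b\in B$, occurs in $h_{B,j}$, then
$B'=(B\cup\{j\})\setminus\{b\}$ is a basis by Lemma \ref{lem:eq}(b), and
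$h_{B',b}=h_{B,j}$ up to a constant. The top exponents of $x_j$ and $x_b$
are $D_B$ and $D_{B'}$. Thus $\deg h_{B,j}\le D$.

\medskip
\textbf{(ii)} Let $x\in P$. Since $h_j$ has a corner at $x$, the
inequality $g_j(x_j)>k_j(x_B)$ implies $g_j(x_j)\in V_j$. For the same
reason, if $x_B$ is generic, then $g_j(x_j)\ge k_j(x_B)$.

\medskip
\textbf{(iii)} Suppose that $k_j<g_j(a)$ on a box $\Omega\subset\R^B$.
Then each of the conditions $x_j<a$, $x_j=a$, $x_j>a$ defines an open and
closed subset of $P\cap\pi_B^{-1}(\Omega)$. Indeed, the second condition
is open by (ii).

\begin{lemma}\label{lem:compare}
In Lemma \ref{lem:eq}, there is a constant $s\in\T$ such that
\[
\tilde g^{-1}\circ\tilde h=\max\{g_j^{-1}\circ h_j,\ s\}
\quad\text{on }\Omega\times\R,
\]
and $s\le x_j$ for every $x\in Q$ with generic $x_B$.
\end{lemma}

\begin{proof}
Put $\theta=g_j^{-1}\circ k_j$ and
$\tilde\theta=\tilde g^{-1}\circ\tilde k$. Let $\tilde g(s)$ be the
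constant term of $\tilde k$, with $s=-\infty$ if there is none. Then
$\tilde\theta\ge s$. As in (ii), $x_j\ge\tilde\theta(x_B)\ge s$ for
$x\in Q$ with generic $x_B$.

For $u\in\Omega$, the point $(u,\tilde\theta(u))$ lies in $Z(\tilde h)$,
so it lifts to $Q$. By (ii) and continuity, $\tilde\theta\ge\theta$ on
$\Omega$. On the open subset where $\tilde\theta>\max\{\theta,s\}$, the
function $\tilde\theta$ takes finitely many values by (ii), and yet it
increases strictly in the direction $(1,\dots,1)$. This subset is
therefore empty, and $\tilde\theta=\max\{\theta,s\}$. Taking the maximum
with $x_j$ gives the formula.
\end{proof}

\section{Simplicity of additive tropical set-varieties}

We first locate the points outside $P$ that satisfy all the equations
$h_{B,j}$, and then construct polynomials that exclude them.

\subsection{Gaps}
Fix a basis $B$ and a vector $c=(c_j)_{j\notin B}$ with
$c_j\in\R\cup\{+\infty\}$. Put
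\[
O(B,c)=\{x\in\R^n:\ g_j(x_j)<c_j\text{ and }k_j(x_B)<c_j
\text{ for all }j\notin B\}.
\]
We consider only those $c$ for which this set is nonempty, in which case
it is a box. If $i\notin B$ and $c_i<+\infty$, let $\Gamma_i(B,c)$ be its
relatively open facet, obtained by replacing the condition
$g_i(x_i)<c_i$ with $g_i(x_i)=c_i$. By (iii), each of $P\cap O(B,c)$ and
$P\cap\Gamma_i(B,c)$ is either empty or a sheet over $\pi_B(O(B,c))$.

\begin{definition}
Let $c_j\in V_j\cup\{+\infty\}$ for all $j\notin B$. If $O(B,c)$ is
disjoint from $P$, we call it a gap of the first kind. If $O(B,c)$ meets
$P$ and $\Gamma_i(B,c)$ does not, we call $\Gamma_i(B,c)$ a gap of the
second kind.
\end{definition}

There are only finitely many gaps. Let $\overline P$ be the closure of
$P$ in $\T^n$. In the next proof we use the greatest point of $P$ below a
given point, as in the projection onto a max-plus semimodule \cite{CGQ}.

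\begin{proposition}\label{prop:cover}
Let $y\in\T^n\setminus\overline P$ lie in all the sets $Z_\T(h_{B,j})$.
Then there is a point $y'\ge y$ which either lies in a gap of the first
kind, or lies in a gap $\Gamma_i(B,c)$ of the second kind and satisfies
$y'_i=y_i$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We choose $B$ and $c$. For $t\ge0$ define $z(t)\in\T^n$ by
$z(t)_l=\log(\exp(y_l)+t)$. Let $t_0$ be the infimum of those $t>0$ for
which $P$ has a point $\le z(t)$, and put $z=z(t_0)$. Take generic points
$z^\nu>z$ in $\R^n$ decreasing to $z$, and let $x^\nu$ be the greatest
point of $P$ with $x^\nu\le z^\nu$. The points $x^\nu$ decrease to some
$x\in\overline P$ with $x\le z$.

Let $S=\{l:x^\nu_l=z^\nu_l\}$. By Lemma \ref{lem:top}, $\pi_S$ is
injective on some $d$-cell. Also $|S|\le d$, since $z^\nu$ is generic. So
$S$ is a basis. Passing to a subsequence, we may assume that it is a
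fixed basis $B$. By (ii) and continuity, $x_B=z_B$ and
\begin{equation}\label{eq:dom}
k_j(z_B^\nu)\le g_j(x^\nu_j)\le g_j(z^\nu_j),\qquad
k_j(z_B)\le g_j(x_j)\le g_j(z_j)\qquad(j\notin B).
\end{equation}
Let $c_j$ be the least element of $V_j\cup\{+\infty\}$ greater than
$h_j(y)$. By (ii),
\begin{equation}\label{eq:next}
p\in P,\quad g_j(p_j)<c_j\quad\Longrightarrow\quad
g_j(p_j)\le\max\{k_j(p_B),h_j(y)\}.
\end{equation}
In both cases below, $y'$ is obtained from $y$ by replacing each
coordinate $-\infty$ with a sufficiently negative real number.

\medskip
\emph{Step 2.} Suppose that $t_0>0$. Then $y<z$, and no $p\in P$
satisfies $p<z$. Since $y\in Z_\T(h_j)$, the value $h_j(y)$ is $-\infty$
or is attained by a nonconstant monomial. Hence
$h_j(y)<h_j(z)=g_j(z_j)$. We can therefore choose $u\in\R^B$ with
\[
u<z_B,\qquad k_j(u)<\min\{c_j,g_j(z_j)\}\quad(j\notin B).
\]
If $O(B,c)$ met $P$, then Lemma \ref{lem:lift} would give
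$p\in P\cap O(B,c)$ with $p_B=u$, and \eqref{eq:next} would give $p<z$.
So $O(B,c)$ is a gap of the first kind, and it contains $y'$.

\medskip
\emph{Step 3.} Suppose that $t_0=0$, so that $z=y$. As
$y\notin\overline P$, we have $x_i<y_i$ for some $i\notin B$. By
\eqref{eq:dom}, $k_i(y_B)<g_i(y_i)$. Since $y\in Z_\T(h_i)$, it follows
that $g_i(y_i)\in V_i$. Redefine $c_i=g_i(y_i)$, keeping the other $c_j$.
Then $y'\in\Gamma_i(B,c)$. Moreover $h_i(x)=g_i(x_i)<c_i$, and
$h_j(x)\le h_j(y)<c_j$ for $j\ne i$. Thus $x^\nu\in O(B,c)$ for large
$\nu$. Fix such a $\nu$.

If $\Gamma_i(B,c)$ met $P$, then Lemma \ref{lem:lift} would give
$p\in P\cap\Gamma_i(B,c)$ with $p_B=x_B^\nu=z^\nu_B$. Here
$p_i=y_i<z_i^\nu$, and for $j\notin B\cup\{i\}$ relations \eqref{eq:next}
and \eqref{eq:dom} give $g_j(p_j)\le h_j(z^\nu)=g_j(z^\nu_j)$. Hence
$p\le z^\nu$, and so $p\le x^\nu$. This contradicts $x^\nu_i<y_i=p_i$.
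So $\Gamma_i(B,c)$ is a gap of the second kind.
\end{proof}

\subsection{Auxiliary polynomials}\label{sec:aux}
We say that a simple polynomial $f$ \emph{removes} a gap if $f$ vanishes
on $P$ and, near each point of the gap, coincides with a constant (for
the first kind) or with a monomial in $x_i$ (for a gap $\Gamma_i(B,c)$).
A gap $O(B,c)$ of the first kind is removed by
\begin{equation}\label{eq:first}
f=\max\bigl\{0,\ \max_{c_j<+\infty}(h_j-c_j)\bigr\},
\end{equation}
since at every point of $P$ some $h_j-c_j$ attains this maximum.

Now suppose that $O=O(B,c)$ meets $P$ and $\Gamma=\Gamma_i(B,c)$ does
not. In the following discussion the $c_j$ need not belong to
$V_j\cup\{+\infty\}$. After a translation, there is a set $T\ni i$ with
\begin{equation}\label{eq:box}
O=\{x_l<0,\ l\in T\},\qquad
\Gamma=\{x_i=0;\ x_l<0,\ l\in T\setminus\{i\}\}.
\end{equation}
Adding constants to the $h_j$, we assume that $c_j=g_j(0)=0$ for
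$j\in T\setminus B$. Put
\begin{equation}\label{eq:H}
h=h_i,\qquad g=g_i,\qquad H=\max_{j\in T\setminus(B\cup\{i\})}h_j,
\end{equation}
an empty maximum being $-\infty$. Then $O=\{h<0,\ H<0\}$, and $H<0$ on
$\Gamma$. The polynomial $h$ may vanish on $\Gamma$, because $g$ may have
a corner at $0$. The next lemma says that this corner can be straightened
in the region $H<0$.

\begin{lemma}\label{lem:straight}
Let $\gamma$ be the number of points of $P\cap O$ over a generic point of
$\pi_B(O)$. There is a simple polynomial $\tilde h$ vanishing on
$P\cap\{H<0\}$ such that $\tilde h<0$ on $O$ and
\[
\tilde h=\gamma\,(g^{-1}\circ h)\quad\text{near every point of }
\{H<0,\ h=0\}.
\]
\end{lemma}

\begin{proof}
By (iii), $Q=P\cap\{H<0\}$ is an additive sheet over the box
$\pi_B(\{H<0\})$. Let $\tilde h=\max\{\tilde g,\tilde k\}$ be its
equation for the index $i$, normalized by $\tilde g(0)=0$. The subset
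$P\cap O$ of $Q$ projects onto $\pi_B(O)$, so the constant $s$ of Lemma
\ref{lem:compare} is negative. Consequently $\tilde h<0$ on $O$, and
$\tilde h=\tilde g\circ g^{-1}\circ h$ near $\{H<0,\ h=0\}$.

In particular, $\tilde k(u)<0$ for $u\in\pi_B(O)$. If $\tilde g$ had a
corner at $0$, then $(u,0)$ would lie in $Z(\tilde h)$ and would lift to
a point of $Q\cap\Gamma$, which is empty. So $\tilde g$ is linear near
$0$. Its slope there is $\gamma$, by Lemma \ref{lem:eq}(b).
\end{proof}

\begin{proposition}\label{prop:remove}
Every gap is removed by a simple polynomial.
\end{proposition}

\begin{proof}
It remains to treat the second kind. Let $\alpha\le\beta$ be the left and
right slopes of $g$ at $0$, and put
\[
f=\max\bigl\{H,\ \min\{\alpha h,\beta h\}\bigr\}.
\]
We check the hypothesis of Lemma \ref{lem:glue}, with $X=P$, at a point
$x$. If $f(x)=H(x)$, take $\varphi=H$. Otherwise
$f=\min\{\alpha h,\beta h\}$ near $x$. If $h(x)\ne0$, this is locally a
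positive multiple of $h$. If $h(x)=0$, then $H(x)<0$, and near $x$ we
have
\[
f=\alpha\beta\,(g^{-1}\circ h)=\frac{\alpha\beta}{\gamma}\,\tilde h
\]
by Lemma \ref{lem:straight}. In both cases $f$ is convex near $x$, with a
corner at $x$ if $x\in P$. So $f$ is a simple polynomial vanishing on
$P$. Near $\Gamma$ it equals $\alpha\beta x_i$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{thm:main}
A tropical set-variety $P\subset\R^n$ is additive if and only if it is
simple. Moreover, if $P$ is additive, there are simple polynomials
$f_1,\dots,f_N$ such that
\[
\overline P=Z_\T(f_1)\cap\dots\cap Z_\T(f_N).
\]
\end{theorem}

\begin{proof}
Simple sets are additive by \cite[Corollary 4.2]{IS}. Let $P$ be
additive. Take all the $h_{B,j}$ and, for each gap, one polynomial that
removes it. Their common zero set in $\T^n$ is closed and contains $P$,
so it contains $\overline P$.

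Let $y\notin\overline P$ be a zero of all the $h_{B,j}$. Take $y'$ and a
gap as in Proposition \ref{prop:cover}, and let $f$ remove this gap. A
single monomial of $f$ is maximal at $y'$. When we pass from $y'$ to $y$,
this monomial keeps its finite value, while the others do not increase.
Hence $y\notin Z_\T(f)$. This proves the formula, and intersecting with
$\R^n$ shows that $P$ is simple.
\end{proof}

\begin{remark}
The theorem does not extend to unions of tropical varieties of different
dimensions. The union of the line $\{x_1=0\}\subset\R^2$ and the point
$(-1,0)$ is additive. A simple polynomial vanishing on this line cannot
involve $x_2$, as one sees by letting $x_2\to+\infty$. So the union is
not simple.
\end{remark}

\section{Degrees and number of the defining polynomials}
\label{sec:bounds}

The polynomials $h_{B,j}$ and \eqref{eq:first} have degree at most $D$.
Proposition \ref{prop:remove} gives degree at most $D^2$ for gaps of the
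second kind, and we now lower this to $2D$. Fix such a gap
$\Gamma=\Gamma_i(B_0,c)$ with its box $O$, translated as in
\eqref{eq:box}. Let $\overline O$ be the closure of $O$ in $\R^n$, and
put $O_\eta=\{x_l<\eta,\ l\in T\}$.

\subsection{Local degrees}
Call a basis $A$ \emph{adapted} if $P\cap O$ is a sheet over $\pi_A(O)$.
For instance, $B_0$ is adapted. For an adapted $A$ and
$j\in T\setminus A$, normalize $h_{A,j}$ by $g_{A,j}(0)=0$. By Lemma
\ref{lem:lift} and (ii), $k_{A,j}<0$ at generic points of $\pi_A(O)$, and
hence, by monotonicity, at all its points. Thus $h_{A,j}<0$ on $O$. It
follows that $h_{A,j}$ involves only variables indexed by $T$, that its
coefficients are nonpositive, and that its constant term, if any, is
negative.

By (iii), the part of $P\cap\overline O$ over $\pi_A(O)$ is a sheet. Let
$\delta_A\ge1$ be the number of its points over a generic point of
$\pi_A(O)$.

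For $l\in T$, let $\beta^{A,j}_l$ be the largest exponent of $x_l$ in a
monomial of $h_{A,j}$ with coefficient $0$, or zero if there is no such
monomial. For $v\in\R^T_{\ge0}$ put
\[
\ell_v(x)=\max\bigl\{0,\ \max_{l\in T}v_lx_l\bigr\}.
\]
Fix $\eta>0$ so small that, for all adapted $A$ and $j\in T\setminus A$,
\begin{equation}\label{eq:germ}
\max\{h_{A,j},0\}=\ell_{\beta^{A,j}}\quad\text{on }O_\eta .
\end{equation}
Call $v\in\R^T_{\ge0}$ a \emph{relation} if, whenever $x\in P\cap O_\eta$
and $\ell_v(x)>0$, the maximum of $v_lx_l$ is attained for at least two
indices. The vectors $\beta^{A,j}$ are relations. Positive multiples and
coordinate-wise maxima of relations are relations. We put
\[
v^{A,j}=\frac{\delta_A}{\beta^{A,j}_j}\,\beta^{A,j}.
\]
The following lemma is modeled on the description of circuits and
cocircuits of a valuated matroid in terms of its bases \cite{DW,MT}.

\begin{lemma}\label{lem:exchange}
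Let $A$ be an adapted basis.
\begin{itemize}
\item[(a)] For $j\in T\setminus A$ we have $v^{A,j}\le\beta^{A,j}$. If
$v^{A,j}_b>0$, then $A'=(A\cup\{j\})\setminus\{b\}$ is an adapted basis
and $v^{A,j}_b=\delta_{A'}$.
\item[(b)] For $b\in A\cap T$ define $w\in\R^T_{\ge0}$ by $w_b=\delta_A$,
$w_j=v^{A,j}_b$ for $j\in T\setminus A$, and $w_l=0$ otherwise. Then, for
every relation $q$, the maximum of $q_lw_l$ is zero or is attained at
least twice.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $0<\eta'<\eta$ so that $k_{A,j}<g_{A,j}(\eta)$ on
$\Omega=\pi_A(O_{\eta'})$ for all $j\in T\setminus A$. By (iii),
\[
Q=P\cap O_\eta\cap\pi_A^{-1}(\Omega)
\]
is an additive sheet over $\Omega$. Since the $\beta^{A,j}$ are
relations,
\begin{equation}\label{eq:closedbox}
\{x\in Q:\ x_l\le0\text{ for }l\in A\cap T\}=P\cap\overline O .
\end{equation}

(a) Write $\beta=\beta^{A,j}$. By Lemma \ref{lem:eq}(b), $\beta_j$ counts
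all points of $P$ with $x_j\le0$ over a generic point of $\pi_A(O)$. So
$\delta_A\le\beta_j$, which is the first assertion.

The second assertion is trivial for $b=j$. Let $b\in A$ and $\beta_b>0$.
By (i), $A'$ is a basis, and we may take $h_{A',b}=h_{A,j}$. Then
$g_{A',b}(0)=0$ and $k_{A',b}<0$ on $\pi_{A'}(O)$. By (iii), the
condition $x_b<0$ is open and closed in the part of $P$ over
$\pi_{A'}(O)$. The subset it defines contains $P\cap O$ and lies in the
part of $P$ over $\pi_A(O)$, where $P\cap O$ is open and closed. Hence
$A'$ is adapted.

Let $\tilde h=\max\{\tilde g,\tilde k\}$ be the equation of $Q$ for the
index $j$, with $\tilde g(0)=0$. As $Q\supset P\cap O$, the constant $s$
of Lemma \ref{lem:compare} is negative, and $\tilde k<0$ on $\pi_A(O)$.
By Lemma \ref{lem:eq}(b) and \eqref{eq:closedbox}, the right slope of
$\tilde g$ at $0$ is $\delta_A$. Now fix a generic
$x_{A'}\in\pi_{A'}(O)$, and let $x_b=t\ge0$ be small. Then
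$h_{A,j}=\beta_bt$, and Lemma \ref{lem:compare} gives
\[
\tilde h=\tilde g(\beta_bt/\beta_j)=v^{A,j}_b\,t .
\]
By Lemma \ref{lem:eq}(b) and \eqref{eq:closedbox} again, this slope is
$\delta_{A'}$.

(b) Let $t>0$ be small. By Lemma \ref{lem:lift}, there is $x\in Q$ with
$x_b=t\delta_A$ and $x_l<0$ for $l\in A\setminus\{b\}$. Evaluate the
relation $v^{A,j}$ at $x$. The only terms that can be positive are
$\delta_Ax_j$ and $w_jt\delta_A$, so $\max\{x_j,0\}=tw_j$. Thus
$\max\{x_l,0\}=tw_l$ for all $l\in T$. It remains to evaluate the
relation $q$ at $x$.
\end{proof}

\subsection{Polynomials of degree at most $2D$}

\begin{proposition}\label{prop:2D}
The gap $\Gamma$ is removed by a simple polynomial of degree at most
$2D$.
\end{proposition}

\begin{proof}
We use the polynomial of Lemma \ref{lem:straight} inside $O$, an integer
relation in a thin layer around $O$, and doubled equations $h_{A,j}$
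farther out.

\medskip
\emph{Step 1.} We choose three bases. The box $O$ is defined by the
inequalities $h_{B_0,j}<0$, $j\in T\setminus B_0$, so all entries of the
relation $\max_jv^{B_0,j}$ are positive. Applying Lemma
\ref{lem:exchange}(b) to it, we find that for every adapted $A$
\begin{equation}\label{eq:full}
\max_{j\in T\setminus A}v^{A,j}_l>0\quad\text{for all }l\in T .
\end{equation}
Consequently $O=\{h_{A,j}<0,\ j\in T\setminus A\}$ for every adapted $A$.

Among the adapted bases not containing $i$, let $B$ have the least value
of $\delta$, and let $B'$ have the greatest value $\Delta'$. Among all
adapted bases, let $C$ have the greatest value $\Delta$. By the preceding
paragraph, Section \ref{sec:aux} applies to $O$, $\Gamma$ and $B$. Let
$h,g,H,\tilde h,\gamma$ be as in \eqref{eq:H} and Lemma
\ref{lem:straight}. Note that $\gamma\le\delta_B$.

\medskip
\emph{Step 2.} We construct the integer relation. Put
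\[
v=\max_{j\in T\setminus(B\cup\{i\})}v^{B,j},\qquad
m=\lceil\Delta/\Delta'\rceil,\qquad
q=\max\Bigl\{\frac{\gamma}{\delta_B}\,v^{B,i},\ mv\Bigr\},
\]
with $v=0$ if there is no such $j$. By Lemma \ref{lem:exchange}(a), the
nonzero entries of $v$ are integers in $[\delta_B,\Delta']$, and the
entries of $v^{B,i}$ are at most $\Delta$. Since $m\Delta'<2\Delta$, this
and \eqref{eq:full} show that $q$ is a relation with
\begin{equation}\label{eq:q}
0<q_l<2\Delta\quad(l\in T).
\end{equation}

Let $x\in\partial O$ satisfy $H(x)<0$. Then $h(x)=0$, and $x_l<0$
whenever $v_l>0$. So \eqref{eq:germ} and Lemma \ref{lem:straight} give
\begin{equation}\label{eq:match}
\ell_q=\frac{\gamma}{\beta^{B,i}_i}\,h=\tilde h
\quad\text{at the points of }\R^n\setminus O\text{ near }x .
\end{equation}

We claim that each $q_l$ is an integer. If $v_l=0$, then
\eqref{eq:match} applies at a point with $x_l=0$ and all other
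coordinates negative, and it shows that $q_l$ is a slope of $\tilde h$.
If $v_l>0$, it suffices to prove that $v^{B,i}_l\le mv_l$, for then
$q_l=mv_l$. Here $l\ne i$, so $v_l^{B,i}=0$ unless $l\in B$. For
$l\in B$, apply Lemma \ref{lem:exchange}(b) to the basis $B$, the index
$l$, and the relation $v^{B',i}$. We have $w_i=v^{B,i}_l$, while the
other entries of $w$ are at most $v_l$, because $\delta_B\le v_l$.
Therefore $\Delta'v^{B,i}_l\le\Delta v_l$, and the claim follows.

\medskip
\emph{Step 3.} Put
\[
G=2\max_{j\in T\setminus C}h_{C,j},\qquad
r=2\max_{j\in T\setminus C}v^{C,j}.
\]
Then $G$ is a simple polynomial of degree at most $2D$, which vanishes on
$P$ and is negative on $O$. We have $q<r$. Indeed, $r_j=2\Delta$ for
$j\in T\setminus C$. For $b\in C\cap T$, Lemma \ref{lem:exchange}(b),
\eqref{eq:q} and \eqref{eq:full} give
\[
q_b\Delta\le\max_{j\in T\setminus C}q_jv^{C,j}_b
<2\Delta\max_{j\in T\setminus C}v^{C,j}_b=\Delta r_b .
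\]
Choose $\kappa>0$ with $(1+\kappa)q\le r$. Since
$v^{C,j}\le\beta^{C,j}$, we obtain
\begin{equation}\label{eq:G}
G\ge\ell_r\ge(1+\kappa)\ell_q\quad\text{on }\R^n\setminus O .
\end{equation}

\medskip
\emph{Step 4.} Define
\[
f=\begin{cases}
\max\{H,\ G-\kappa\eta,\ \tilde h\}&\text{on }O,\\
\max\{H,\ G-\kappa\eta,\ \ell_q\}&\text{on }\R^n\setminus O .
\end{cases}
\]
On $\partial O$ we have $H,G,\tilde h\le0$ and $\ell_q=0$, and
$\tilde h=0$ wherever $H<0$. So both expressions equal zero there, and
$f$ is continuous. By Step 2, its pieces have the form required in Lemma
\ref{lem:glue}. We check the remaining hypothesis at a point $x$. If $H$
or $G-\kappa\eta$ attains $f(x)$, take that function as $\varphi$.
Otherwise there are two cases.
\begin{itemize}
\item Let $x\in\overline O$. Then $H(x)<f(x)\le0$, and $f=\tilde h$ near
$x$; for $x\in\partial O$ this follows from \eqref{eq:match}. Take
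$\varphi=\tilde h$, which vanishes on $P\cap\{H<0\}$.
\item Let $x\notin\overline O$. Then $f=\ell_q$ near $x$, and
$\ell_q(x)>G(x)-\kappa\eta$. By \eqref{eq:G}, $0<\ell_q(x)<\eta$. As all
$q_l\ge1$, we get $x\in O_\eta$. Take $\varphi=\ell_q$. If $x\in P$, it
has a corner at $x$, since $q$ is a relation.
\end{itemize}
Thus $f$ is a simple polynomial vanishing on $P$. Near $\Gamma$ it equals
$\tilde h=\gamma x_i$. Finally, $f\le\max\{H,G,0\}$ on $\R^n$ by
\eqref{eq:G}, and hence $\deg f\le2D$.
\end{proof}

\subsection{Counting the gaps}

\begin{theorem}\label{thm:bounds}
Let $P\subset\R^n$ be an additive tropical variety of dimension $d$, and
let $D=D(P)$. The polynomials in Theorem \ref{thm:main} can be chosen so
that
\[
\deg f_1,\dots,\deg f_N\le2D,\qquad
N\le\binom nd(n-d+2)\,2^{n-d-1}D .
\]
\end{theorem}

\begin{proof}
Consider a gap with data $(B,c)$, and put $J=\{j:c_j<+\infty\}$. Let
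$J'=J$ for the first kind, and $J'=J\setminus\{i\}$ for the second. Call
the gap \emph{maximal} if, for each $j\in J'$, raising $c_j$ to the next
element of $V_j\cup\{+\infty\}$ produces a set that meets $P$. Every gap
lies in a maximal one of the same kind and, for the second kind, with the
same $i$. So only maximal gaps are needed in the proof of Theorem
\ref{thm:main}. They are removed in degree at most $2D$ by
\eqref{eq:first} and Proposition \ref{prop:2D}. It remains to count them.

Fix $B$, and take a generic $u\in\R^B$ lying in the projections of all
the finitely many nonempty boxes $O(B,c)$ with
$c_j\in V_j\cup\{+\infty\}$. The fiber $\Sigma$ of $P$ over $u$ is
additive and has at most $D$ points. For every gap, $J'\ne\emptyset$. This
is clear for the first kind. For the second kind with $J=\{i\}$, the
point $(u,g_i^{-1}(c_i))\in Z(h_i)$ would lift to a point of $P$ in the
gap.

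Let the gap be maximal, and let $j\in J'$. By Lemma \ref{lem:lift}, the
set obtained by raising $c_j$ contains a point $p^j\in\Sigma$. This point
is not in the gap, so $g_j(p^j_j)\ge c_j>k_j(u)$, and (ii) forces
$g_j(p_j^j)=c_j$. Hence $p=\bigoplus_{j\in J'}p^j\in\Sigma$ satisfies
$g_l(p_l)=c_l$ for all $l\in J$. Thus $c$ is determined by $J$ and $p$.
With $\rho=n-d$, the number of polynomials attached to $B$, including the
$h_{B,j}$, is therefore at most
\[
\rho+(2^\rho-1)D+\rho(2^{\rho-1}-1)D\le(\rho+2)2^{\rho-1}D .
\]
There are at most $\binom nd$ bases.
\end{proof}

\section{Extremal additive tropical curves}

We conclude by showing that neither estimate in Theorem \ref{thm:bounds}
can be improved, apart from the factor depending on $n$ and $d$ in the
second one.

\begin{theorem}\label{thm:sharpdeg}
Let $1\le d\le n-2$ and $D\ge23$. There is a connected additive tropical
variety $P\subset\R^n$ of dimension $d$, with $D(P)=D$, such that every
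finite system of simple polynomials defining $P$ contains a polynomial of
degree at least $2D$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Put $r=D-7\ge16$ and
\[
b=(1,r,r+1),\qquad a=(r+6,r+2,r+3),\qquad a'=(r+6,r+2,r+7).
\]
Let $U\subset\R^3$ consist of
\begin{itemize}
\item the rays from $0$ in the directions $-b,-\be_1,-\be_2,-\be_3$, with
weights $1,r+5,2,2$;
\item the segment $[0,a]$, with weight $1$;
\item the rays from $a$ in the directions $-\be_3$ and $a'$, with weights
$4$ and $1$.
\end{itemize}
This curve is balanced. It is also additive. Indeed, the union of the
first four rays is additive and lies below $[0,a]$. The ray
$a-\R_{\ge0}\be_3$ is stable under $\oplus$ with any point $\le a$. The
last ray lies above all the rest. The degrees of the three coordinate
projections are the entries of $a'$. So
$P=U\times\R^{d-1}\times\{0\}^{n-d-2}$ is additive and $D(P)=D$. In what
follows, all coordinates after the third are set to zero.

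Suppose that $P$ is defined by finitely many simple polynomials of degree
less than $2D$. The points $y(\eps)=-\eps(0,r,r+1)$, $\eps>0$, are not in
$U$. So one of these polynomials, $f$, fails to vanish at $y(\eps)$ for
arbitrarily small $\eps$.

\medskip
\emph{Step 2.} Call a monomial of $f$ \emph{active} if it attains $f(0)$.
If some active monomials were free of $x_1,x_2,x_3$, then exactly these
would be maximal at $-\eps b\in U$. There would then be at least two of
them, and $f$ would vanish at $y(\eps)$. So every active monomial
involves $x_1$, $x_2$ or $x_3$.

There is exactly one active monomial in $x_1$. Indeed, if there were
none, $f$ would vanish at $y(\eps)$ as it does at $-\eps b$. If there
were several, they would all be maximal at $y(\eps)$. Let $\gamma$ be its
exponent. Since $f$ vanishes at $-\eps\be_2$ and $-\eps\be_3$, both $x_2$
and $x_3$ occur in active monomials. For $l=2,3$, let $p_l$ and $q_l$ be
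the least and the greatest active exponent of $x_l$.

\medskip
\emph{Step 3.} As $f$ vanishes at $-\eps b$ and at $\eps a$, each of
\[
\min\{\gamma,\ rp_2,\ (r+1)p_3\},\qquad
\max\{(r+6)\gamma,\ (r+2)q_2,\ (r+3)q_3\}
\]
is attained at least twice. By the first condition, $\gamma$ is a
multiple of $r$ or of $r+1$, or else $\gamma\ge r(r+1)$. Since
$\gamma<2r+14$, it is one of $r$, $r+1$, $2r$, $2r+2$. The corresponding
values of $(r+6)\gamma$ are congruent to $-8,-4,-16,-8$ modulo $r+2$, and
to $-9,-6,-18,-12$ modulo $r+3$. None of these residues is zero. So the
second condition gives
\[
(r+2)q_2=(r+3)q_3\ge r(r+6)>(r+2)(r+3),
\]
and hence $q_3\ge2(r+2)$.

Let $m_l$ be the top exponent of $x_l$ in $f$. Since $f$ vanishes far out
on the ray $a+\R_{\ge0}a'$, the maximum
\[
\max\{(D-1)m_1,\ (r+2)m_2,\ Dm_3\}
\]
is attained at least twice. Now $(r+2)m_2<2(r+2)D\le Dm_3$, so
$(D-1)m_1=Dm_3$. Thus $m_3$ is a multiple of $D-1$, and
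$m_3\ge2(r+2)>D-1$. It follows that $m_1\ge2D$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sharpnum}
For every $N\ge1$ there is an additive tropical curve $P\subset\R^4$ with
$D(P)=3N+2$ that cannot be defined by fewer than $N$ simple polynomials,
whatever their degrees.
\end{theorem}

\begin{proof}
In $\R^2$, let $L=Z(\max\{0,x_1,x_2\})$, and let $L'$ be the union of $L$
and the diagonal, with weight $2$ on their common ray and weight $1$
elsewhere. Both curves are additive, and $L\oplus L'\subset L$. The pairs
$(j,j)$ and $(j,j-1)$, $j\in\Z$, form a chain. Hence
\[
P=\bigcup_{j=0}^N L'\times\{(j,j)\}\ \cup\
\bigcup_{j=1}^N L\times\{(j,j-1)\}
\]
is an additive tropical curve, and $D(P)=2(N+1)+N$.

Take a finite system of simple polynomials defining $P$, and let
$1\le j\le N$. Some member $f$ fails to vanish at $(-\eps,-\eps,j,j-1)$
for arbitrarily small $\eps>0$. Write
$f=\max\{f_{12}(x_1,x_2),f_3(x_3),f_4(x_4)\}$, with any constant term
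included in $f_4$. The unique maximal monomial at such a point involves
$x_3$, since otherwise it would also be the unique maximal monomial at
$(-\eps,-\eps,j-1,j-1)\in P$. Letting $\eps\to0$ gives
$f_3(j)\ge f_{12}(0,0)$. Equality holds because $(0,0,j,j-1)\in P$. As
$f_3$ is strictly increasing, $f$ determines $j$. So the system has at
least $N$ members.
\end{proof}

\end{document}
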